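\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Kalg}{K^{\mathrm{alg}}}

\begin{document}

\title{The linear hull by saturation: A short proof that Deterministic? and Unambiguous? are decidable}
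\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bell and Smertnig proved that one can decide whether a weighted automaton over a number field has a deterministic, respectively an unambiguous, equivalent, and construct one if so.
We give a short proof of this theorem and of the result behind it, the computability of the linear Zariski closure of a matrix semigroup.
The closure is computed by a single loop that adds products and spans of powers.
Both questions are then answered by a rank condition on the left and right linear hulls, which removes the need for unit equations.
Beyond elementary algebra, the proof uses only three textbook facts on linear algebraic groups.
\end{abstract}

\section{Introduction}

The subset construction has no general counterpart for automata with weights in a field $K$.
Deterministic $K$-automata can be strictly less expressive than unambiguous ones, and these in turn than arbitrary ones.
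For a given $K$-automaton $\cA$ one therefore has two problems.
\begin{itemize}
\item \emph{Deterministic?} Decide whether some deterministic $K$-automaton has the same behavior as $\cA$.
\item \emph{Unambiguous?} Decide whether some unambiguous $K$-automaton has the same behavior as $\cA$.
\end{itemize}
Answering a question of Lombardy and Sakarovitch \cite{ls06}, Bell and Smertnig \cite{bs23} solved both over number fields.

Their proof has two parts.
The first reduces the problems to computing the \emph{linear hull} of $\cA$.
For \emph{Unambiguous?}, it rests on their work on P\'olya series \cite{bs21}, and thus on unit equations.
The second computes the closure of a matrix semigroup in the linear Zariski topology.
It adapts the Zariski closure algorithms of Derksen, Jeandel, and Koiran \cite{djk05} for groups and of Hrushovski, Ouaknine, Pouly, and Worrell \cite{hopw18} for semigroups.
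It involves the Burnside--Schur theorem, quotients of algebraic groups, exterior algebra, and a backtracking search for the subgroups of the closure.
One may instead run the algorithm of \cite{hopw18} in full and then apply \cite{lopw21}, at the price of computing with constructible sets and with multiplicative relations between algebraic numbers.

Later work has concentrated on bounds.
Building on \cite{bs21,bs23}, Benalioua, Lhote, and Reynier \cite{blr24} place both problems in 2-EXPTIME.
Jecker, Mazowiecki, and Purser \cite{jmp24} obtain PSPACE for polynomially ambiguous automata.
The passage from groups to semigroups in \cite{hopw18} has been developed into length bounds \cite{bhkst20}, factorization forests \cite{answ26,aglsw26}, and Burnside theorems for quotients of matrix semigroups \cite{glsw26}.

We replace both parts of the proof by short arguments.
For the first, we show that $\cA$ has an unambiguous equivalent if and only if each component of its left hull pairs with each component of its right hull with rank at most one (Proposition~\ref{p:criterion}).
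We have not seen this criterion stated before.
The automaton it produces is a weighted form of Sch\"utzenberger's bimachine \cite{s61,rs91}.

For the second, the key point is that the algorithm need not find any structure in the semigroup.
It just keeps multiplying the subspaces it has, and adding the span of suitable powers of one more element (Algorithm~\ref{alg:closure}).
Ranks and subgroups appear only in the proof of termination, where choices need not be effective and sets need not be closed.
There we keep the induction on the rank from \cite[Theorem 16]{hopw18}.
One finite set of test matrices (Lemma~\ref{l:test}) takes the place of the graphs, strongly connected components, and factorization forests of the papers above.
Other borrowed ideas are credited where they occur.

The gain is in the proof and not in efficiency.
We give no bound on the running time, and do not reprove the bounds of \cite{bs23} on the size of the output.
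The appendix extends the proof to all finitely generated fields.

\textbf{Notation.}
Except in the appendix, $K$ is a number field.
We fix $d\ge1$.
Matrices in $M_d(K)$ act on row vectors from the right, images and kernels refer to this action, and maps are composed from left to right.
For sets $D$, $D'$ of matrices, $DD'$ is the set of pairwise products, $D^{\le n}=D\cup\dots\cup D^n$, and $\langle D\rangle=\bigcup_{n\ge1}D^n$.

\section{Main results: From the two linear hulls to decidability}\label{sec:main}

We state the two theorems and deduce the first from the second, whose proof occupies Sections~\ref{sec:one}--\ref{sec:semigroup}.

A \emph{$K$-automaton} with $d$ states over a finite alphabet $\Sigma$ is a triple $\cA=(u,\mu,v)$, where $u\in K^{1\times d}$, $v\in K^{d\times1}$, and $\mu\colon\Sigma^*\to M_d(K)$ is a monoid homomorphism.
The nonzero entries of $u$, $v$, and $\mu(a)$ mark its initial states, terminal states, and $a$-transitions.
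Its \emph{behavior} is the map $w\mapsto u\mu(w)v$, and automata with equal behavior are \emph{equivalent}.
It is \emph{unambiguous} if no word labels two accepting paths.
It is \emph{deterministic} if $u$ and all rows of the matrices $\mu(a)$, $a\in\Sigma$, have at most one nonzero entry each.
Trimming preserves the behavior and both properties, so we do not insist on trim automata.

\begin{theorem}[\cite{bs23}]\label{t:automata}
Given a $K$-automaton, one can decide whether it has a deterministic equivalent, and whether it has an unambiguous equivalent.
In each case one can compute such an equivalent when it exists.
\end{theorem}

\begin{definition}[\cite{bs21,cp17}]
A subset of a finite-dimensional $K$-vector space is \emph{closed} if it is a finite union of subspaces.
\end{definition}

Closed sets satisfy the descending chain condition and define the \emph{linear Zariski topology}.
A bar always denotes closure in this topology.
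Linear maps are continuous and send closed sets to closed sets.
As $K$ is infinite, a subspace that lies in a finite union of subspaces lies in one of them.
So a closed set has finitely many maximal subspaces, its \emph{components}.
We represent it by bases of these; inclusion of closed sets is then decidable.

\begin{theorem}[\cite{bs23}]\label{t:closure}
Given a closed set $X\subseteq M_d(K)$, one can compute $\overline{\langle X\rangle}$.
\end{theorem}

The \emph{left} and \emph{right linear hulls} of $\cA$ are the closed sets $\overline{u\mu(\Sigma^*)}$ and $\overline{\mu(\Sigma^*)v}$.

\begin{corollary}\label{c:hulls}
Both linear hulls of $\cA$ are computable.
\end{corollary}

\begin{proof}
Let $X=KI\cup\bigcup_{a\in\Sigma}K\mu(a)$.
Then $Y=\overline{\langle X\rangle}$ is the closure of $\mu(\Sigma^*)$, and the hulls are $uY$ and $Yv$.
\end{proof}

For subspaces $V\subseteq K^{1\times d}$ and $W\subseteq K^{d\times 1}$, let $\rank(V,W)$ be the rank of the bilinear form $(x,y)\mapsto xy$ on $V\times W$.

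\begin{proposition}\label{p:criterion}
Let $V_1,\dots,V_k$ and $W_1,\dots,W_l$ be the components of the left and the right linear hull of $\cA$, and let $W=W_1+\dots+W_l$.
\begin{enumerate}
\item $\cA$ has a deterministic equivalent if and only if $\rank(V_i,W)\le1$ for all $i$.
\item $\cA$ has an unambiguous equivalent if and only if $\rank(V_i,W_j)\le1$ for all $i$ and $j$.
\end{enumerate}
In both cases the equivalent can be computed from $\cA$ and its hulls.
\end{proposition}

For a minimal automaton, 1) is \cite[Theorem 1.3]{bs21}.

\begin{proof}
\emph{Necessity.}
Let $(u',\mu',v')$ be an unambiguous equivalent.
In it, let $P(w)$ be the set of states to which $w$ leads from an initial state, and $Q(w)$ the set of states from which $w$ leads to a terminal state.
Fix sets $P$ and $Q$ that arise in this way.
By unambiguity $|P\cap Q|\le1$.
Whenever $P(w)=P$ and $Q(w')=Q$,
\[
u\mu(w)\cdot\mu(w')v=\sum_{q\in P\cap Q}\bigl(u'\mu'(w)\bigr)_q\,\bigl(\mu'(w')v'\bigr)_q .
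\]
Hence $\rank(V_P,W_Q)\le1$ for
\begin{align*}
V_P&=\lspan\{\,u\mu(w):P(w)=P\,\},\\
W_Q&=\lspan\{\,\mu(w')v:Q(w')=Q\,\}.
\end{align*}
The finitely many $V_P$ cover $u\mu(\Sigma^*)$, so every $V_i$ lies in some $V_P$.
Likewise every $W_j$ lies in some $W_Q$, and therefore $\rank(V_i,W_j)\le1$.
If the equivalent is deterministic, then already $|P|\le1$.
Summing over $q\in P$ and letting $w'$ range over all words gives $\rank(V_P,W)\le1$, and so $\rank(V_i,W)\le1$.

\emph{Sufficiency.}
We begin with 2).
Number the components so that $u\in V_1$ and $v\in W_1$.
By continuity, each hull is mapped into itself by each $\mu(a)$.
So we can choose indices $i\cdot a$ and $a\cdot j$ with
\[
V_i\,\mu(a)\subseteq V_{i\cdot a},\qquad \mu(a)W_j\subseteq W_{a\cdot j}.
\]
Write $x\equiv_j x'$ if $xy=x'y$ for all $y\in W_j$.
Then
\begin{equation}\label{e:step}
x\equiv_{a\cdot j}x'\quad\text{implies}\quad x\mu(a)\equiv_j x'\mu(a).
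\end{equation}
As $\rank(V_i,W_j)\le1$, there is $x_{i,j}\in V_i$ such that every vector in $V_i$ is $\equiv_j$ to a scalar multiple of $x_{i,j}$.
Choose scalars with
\[
u\equiv_j\alpha_j\,x_{1,j},\qquad
x_{i,\,a\cdot j}\,\mu(a)\equiv_j\gamma_{i,a,j}\,x_{i\cdot a,\,j}.
\]
All these choices can be made by linear algebra.
Define an automaton whose states are the pairs $(i,j)$.
The state $(1,j)$ has initial weight $\alpha_j$, the state $(i,1)$ has terminal weight $x_{i,1}v$, and the $a$-transition from $(i,a\cdot j)$ to $(i\cdot a,j)$ has weight $\gamma_{i,a,j}$.
All other weights are zero.

An accepting path $(i_0,j_0),\dots,(i_n,j_n)$ for $w=a_1\cdots a_n$ must satisfy
\[
i_0=1,\quad i_t=i_{t-1}\cdot a_t,\quad j_n=1,\quad j_{t-1}=a_t\cdot j_t.
\]
Exactly one sequence of states does so, and hence the automaton is unambiguous.
Let $c_t$ be the product of the initial weight and the first $t$ transition weights along this sequence (some may be zero).
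By \eqref{e:step} and induction, $u\mu(a_1\cdots a_t)\equiv_{j_t}c_t\,x_{i_t,j_t}$.
Since $v\in W_1$, the case $t=n$ gives $u\mu(w)v=c_n\,x_{i_n,1}v$, which is the value of the new automaton on $w$.

For 1), carry out the same construction with the single space $W$ in place of $W_1,\dots,W_l$.
The index $j$ then takes only one value, so the automaton is deterministic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:automata}]
Compute both hulls by Corollary~\ref{c:hulls}, and apply Proposition~\ref{p:criterion}.
\end{proof}

\begin{example}
Let $u=(1,1,0)$ and $v=(0,0,1)^{\mathsf T}$.
In terms of matrix units, let $\mu(a)=2E_{11}+3E_{22}$, $\mu(b)=E_{13}$, and $\mu(c)=\varepsilon E_{13}+E_{23}$.
The plane of the first two coordinates is a component of the left hull.
For $\varepsilon=0$ the right hull consists of the three coordinate axes, so the condition in 2) holds and the one in 1) fails.
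For $\varepsilon=1$ the right hull also contains the plane of the first two coordinates, and both fail.
\end{example}

\section{A single matrix}\label{sec:one}

The algorithm performs two operations, and this section shows that neither leads out of $\overline{\langle X\rangle}$.
The first is multiplication.
The following facts also appear in \cite{bs23}.

\begin{lemma}\label{l:product}
\leavevmode
\begin{enumerate}
\item For $D,D'\subseteq M_d(K)$ we have $\overline D\;\overline{D'}\subseteq\overline{DD'}$.
So the closure of a semigroup is a semigroup.
\item For subspaces $V_1,\dots,V_m\subseteq M_d(K)$ we have $\overline{V_1\cdots V_m}=\lspan(V_1\cdots V_m)$.
So $\overline{Y^2}$ is computable from a closed set $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Multiplication by a fixed matrix is continuous.
Apply this first on the right and then on the left.

2) It suffices to show that one of the components $H_1,\dots,H_k$ of the closure contains $V_1\cdots V_m$.
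Otherwise, choose for each $i$ a linear form $\ell_i$ that vanishes on $H_i$ but not on $V_1\cdots V_m$.
The maps $(A_1,\dots,A_m)\mapsto\ell_i(A_1\cdots A_m)$ are nonzero polynomial functions on $V_1\times\dots\times V_m$ whose product is zero.
This is impossible over an infinite field.
\end{proof}

The second operation adds powers of one matrix.
Put
\[
N=\bigl(2d^4[K:\bQ]^2\bigr)!\,.
\]
Then $N\ge d$.
Moreover $\zeta^N=1$ for every root of unity $\zeta$ of degree at most $d^2$ over $K$, because its order $n$ satisfies $\sqrt{n/2}\le\phi(n)\le d^2[K:\bQ]$.
For $A\in M_d(K)$ let
\[
\cC(A)=A^NK[A^N]=\lspan\{A^N,A^{2N},\dots,A^{dN}\},
\]
where the second equality is Cayley--Hamilton.
The use of such a uniform exponent, and the next lemma for invertible $A$, come from \cite{bs23}.

\begin{lemma}\label{l:cyclic}
For every $A\in M_d(K)$ we have $\cC(A)=\overline{\langle A^N\rangle}$.
\end{lemma}

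\begin{proof}
Let $B=A^N$ and $j,k\ge1$.
If eigenvalues $\lambda,\nu$ of $A$ satisfy $\lambda^{Nk}=\nu^{Nk}\ne0$, then $\lambda/\nu$ is a root of unity of degree at most $d^2$ over $K$, so $\lambda^N=\nu^N$.
Thus distinct eigenvalues of $B$ have distinct $k$-th powers.
The nilpotent Jordan blocks of $B$ have size one, since $N\ge d$.
In characteristic zero, the $k$-th power of an invertible Jordan block is similar to a single Jordan block.
Hence the minimal polynomials of $B$ and $B^k$ have the same degree, and $K[B^k]=K[B]$.
As $0$ is at most a simple root of the minimal polynomial of $B$, we get
\[
B^jK[B^k]=B^jK[B]=BK[B]=\cC(A).
\]

Multiplication by $B$ maps each component of $\overline{\langle B\rangle}$ into a component.
Starting from one that contains $B$, we eventually run into a cycle.
So there are a component $V$ and $j,k\ge1$ with $B^j\in V$ and $VB^k\subseteq V$.
Then $\overline{\langle B\rangle}\supseteq V\supseteq B^jK[B^k]=\cC(A)$.
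The reverse inclusion is clear.
\end{proof}

\section{Invertible matrices}\label{sec:group}

For groups we need an existence statement, but no algorithm.
We use the following standard facts about the ordinary Zariski topology over an algebraic closure $\Kalg$ of $K$.
\begin{enumerate}
\item[(a)] The Zariski closure in $\GL_r(\Kalg)$ of a nonempty subsemigroup is a group \cite[Lemma 10]{djk05}.
\item[(b)] The identity component $H^0$ of a linear algebraic group $H$ is an irreducible closed subgroup of finite index, and its cosets are open \cite[I.1.2]{borel91}.
\item[(c)] In characteristic zero, the $N$-th powers of the elements of $H^0$ are Zariski dense in $H^0$.
Indeed, the differential of $h\mapsto h^N$ at the identity is multiplication by $N$, hence surjective, so this map is dominant \cite[AG.17.3]{borel91}.
\end{enumerate}

\begin{lemma}\label{l:group}
Let $\Gamma\subseteq\GL_r(K)$ be a nonempty semigroup and $G$ the group it generates.
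There are a finite set $\Gamma_0\subseteq\Gamma$ and $g_1,\dots,g_m\in\Gamma$ such that
\[
G\subseteq\Gamma_0\;\overline{K[g_1^N]\cdots K[g_m^N]}.
\]
\end{lemma}

The proof starts with a product of maximal dimension, a classical device \cite[I.2.2]{borel91} that also underlies \cite{djk05}.

\begin{proof}
By Lemma~\ref{l:product}, every set $R=\overline{K[g_1^N]\cdots K[g_m^N]}$ with $g_i\in\Gamma$ is a vector space.
Choose one of maximal dimension.
For $g\in\Gamma$, appending the factor $K[g^N]$ gives a space that contains both $R$ and $g^N$.
Hence $g^N\in R$.

Let $\widetilde R$ be the $\Kalg$-span of $R$, and $H$ the Zariski closure of $\Gamma$ in $\GL_r(\Kalg)$.
By (a), $H$ is a group containing $G$.
The Zariski-closed condition $h^N\in\widetilde R$ holds on $\Gamma$, hence on $H$.
So $H^0\subseteq\widetilde R$ by (c).
By (b), some finite $\Gamma_0\subseteq\Gamma$ meets all cosets of $H^0$.
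Thus $G\subseteq\Gamma_0\widetilde R\cap M_r(K)=\Gamma_0R$.
\end{proof}

\section{Arbitrary matrices}\label{sec:semigroup}

Let $X\subseteq M_d(K)$ be closed and $\cS=\langle X\rangle$.
We may assume $X\ne\emptyset$.
Since the elements of $K$ can be listed effectively, so can those of $X$ and of $\cS$.
Fix such a list $S_1,S_2,\dots$ of $\cS$, with repetitions allowed.

\begin{algorithm}
\caption{Computing $\overline{\langle X\rangle}$ for a closed set $X$.}\label{alg:closure}
\begin{algorithmic}[1]
\State $Y\gets X$, $n\gets0$
\While{$\overline{Y^2}\not\subseteq Y$}
\State $n\gets n+1$
\State $Y\gets Y\cup\overline{Y^2}\cup\cC(S_n)$
\EndWhile
\State \textbf{return} $Y$
\end{algorithmic}
\end{algorithm}

To study Algorithm~\ref{alg:closure}, ignore the stopping test and consider the infinite chain of closed sets
\[
Y_0=X,\qquad Y_n=Y_{n-1}\cup\overline{Y_{n-1}^2}\cup\cC(S_n).
\]

\begin{definition}
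A subset of $M_d(K)$ is \emph{bounded} if it is contained in some $Y_n$.
\end{definition}

Subsets, closures, finite unions, and finite products of bounded sets are bounded.
So are $X$, every finite subset of $\cS$, and $\cC(A)$ for every $A\in\cS$.
From these properties alone we will deduce that $\cS$ is bounded.

\subsection{A finite set of test matrices}

The following dimension count is a relative of the exterior algebra arguments in \cite{hopw18}.

\begin{lemma}\label{l:test}
Every set $D\subseteq M_d(K)$ has a finite subset $F$ with the following property: for all $A\in D$ and $P,Q\in M_d(K)$ there is $B\in F$ with $\rank(PBQ)\ge\rank(PAQ)$.
\end{lemma}

\begin{proof}
The polynomials of degree at most $d$ on $M_d(K)$ form a finite-dimensional space.
Choose a finite $F\subseteq D$ for which the subspace of those vanishing on $F$ has minimal dimension.
Then each of them that vanishes on $F$ vanishes on $D$.
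Apply this to a largest nonzero minor of $PAQ$, viewed as a polynomial in $A$ (the constant $1$ if $PAQ=0$).
\end{proof}

\subsection{Products of maximal rank}

In this subsection, let $r\ge1$ and let $Z\subseteq\cS$ be a bounded set of matrices of rank at most $r$.
Fix a finite set $F\subseteq\langle Z\rangle$ as in Lemma~\ref{l:test} for $D=\langle Z\rangle$.
If a product of elements of $\langle Z\rangle$ has rank $r$, then so does every product of consecutive factors.
In that case the product has the kernel of its first factor and the image of its last.
For $T\in F$ put
\[
L_T=\{\,A\in\langle Z\rangle:\rank(TAT)=r\,\}.
\]

\begin{lemma}\label{l:loops}
Each $L_T$ is bounded.
\end{lemma}

\begin{proof}
We may assume $L_T\neq\emptyset$, so that $U=\im T$ has dimension $r$.
For $A\in L_T$, the matrix $AT$ restricts to an automorphism $g_A$ of $U$.
These automorphisms form a semigroup $\Gamma$, since $g_Ag_{A'}=g_{ATA'}$.
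Let $G\subseteq\GL(U)$ be the group generated by $\Gamma$.
For $h\in\End(U)$ we regard the composite $Th\colon K^{1\times d}\to U\subseteq K^{1\times d}$ as a matrix.

\emph{Step 1: $TG$ is bounded.}
Take $\Gamma_0$ and $g_1,\dots,g_m$ from Lemma~\ref{l:group}.
They are the restrictions to $U$ of a finite set $D_0\subseteq\cS$ and of matrices $C_1,\dots,C_m\in\cS$.
The restriction of $\cC(C_i)$ to $U$ is $g_i^NK[g_i^N]=K[g_i^N]$.
By continuity of linear maps,
\[
TG\subseteq\overline{T\,D_0\,\cC(C_1)\cdots\cC(C_m)},
\]
and the right side is bounded.

\emph{Step 2: $L_T\subseteq Z^{\le2}\cup(ZFZ)(TG)(ZFZ)$.}
Let $A\in L_T\setminus Z^{\le 2}$ and write $A=PA'Q$ with $P,Q\in Z$ and $A'\in\langle Z\rangle$.
Lemma~\ref{l:test}, applied to $(TP)A'(QT)$, gives $B'\in F$ such that $B=PB'Q$ lies in $L_T$.
Both $A$ and $B$ have kernel $\ker P$ and image $\im Q$.
We claim that
\begin{equation}\label{e:green}
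A=B\cdot T\bigl(g_B^{-1}g_A\,g_B^{-1}\bigr)\cdot B.
\end{equation}
(This is a form of Green's lemma \cite{green51}.)
As $A$ has rank $r$ and is injective on $U$, we have $K^{1\times d}=U\oplus\ker A$.
Both sides of \eqref{e:green} vanish on $\ker A$, and both take values in $\im A$, on which $T$ is injective.
So we may compare them after restricting to $U$ and multiplying by $T$ on the right.
They then become $g_A$ and $g_B(g_B^{-1}g_Ag_B^{-1})g_B$, which are equal.
Since $B\in ZFZ$, this completes Step 2, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:top}
The set $M=\{\,A\in\langle Z\rangle:\rank A=r\,\}$ is bounded.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:loops}, the set $E=Z^{\le2}\cup\bigcup_{T\in F}ZL_TZ$ is bounded.
We show that $M\subseteq E^{\le|F|}$.

Let $A_1\cdots A_n\in M$ with all $A_i\in Z$.
By Lemma~\ref{l:test}, we can color each position $i$ by a matrix $T_i\in F$ such that
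\[
\rank(A_1\cdots A_{i-1}\,T_i\,A_{i+1}\cdots A_n)=r.
\]
If positions $i\le j$ have the same color $T$, then $A_i\cdots A_j\in E$.
This is clear for $j\le i+1$.
Otherwise let $C=A_{i+1}\cdots A_{j-1}$.
The color of $i$ gives $\rank(TC)=r$, so $\im(TC)=\im C$.
The color of $j$ then gives $\rank(TCT)=\rank(CT)=r$, so $C\in L_T$.

Now cut the product after the last position that has the color of the first, and treat the remainder in the same way, keeping the colors.
Each piece lies in $E$, and each cut removes a color for good.
So there are at most $|F|$ pieces.
\end{proof}

\subsection{Termination and correctness of Algorithm~\ref{alg:closure}}

\begin{proposition}\label{p:bounded}
If $Z\subseteq\cS$ is bounded, then so is $\langle Z\rangle$.
\end{proposition}

\begin{proof}
We use induction on an upper bound $r$ for the ranks of the elements of $Z$.
If $r=0$, then $\langle Z\rangle=Z$.
Let $r\ge1$, and let $M$ be as in Lemma~\ref{l:top}.
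Then
\[
Z'=\{\,A\in Z\cup MZ:\rank A<r\,\}
\]
is a bounded subset of $\cS$, so $\langle Z'\rangle$ is bounded by induction.
From a product of elements of $Z$, split off the shortest nonempty prefix of rank less than $r$, and repeat this as long as possible.
Each of these prefixes lies in $Z'$, and what remains is empty or lies in $M$.
Hence $\langle Z\rangle\subseteq M\cup\langle Z'\rangle\cup\langle Z'\rangle M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:closure}]
All steps of Algorithm~\ref{alg:closure} are effective.
By Lemmas~\ref{l:product} and~\ref{l:cyclic}, we have $X\subseteq Y_n\subseteq\overline\cS$ for all $n$.
If the algorithm stops at $Y_n$, then $Y_n$ is a closed semigroup containing $X$, so $Y_n=\overline\cS$.
Proposition~\ref{p:bounded} with $Z=X$ gives an $n$ with $\cS\subseteq Y_n$.
Then $Y_n=\overline\cS$ is a semigroup, and the algorithm stops after at most $n$ rounds.
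\end{proof}

\begin{remark}
The linear Zariski closure of a set of matrices of rank $r$ may contain matrices of higher rank.
This is the main obstacle in \cite{bs23}.
It plays no role here, because the induction runs over the subsets $Z$ of $\cS$, which are never replaced by their closures and never computed.
\end{remark}

\appendix[Finitely generated fields]

The appendix of \cite{bs23} extends Theorems~\ref{t:automata} and~\ref{t:closure} to finitely generated fields.
Algorithm~\ref{alg:closure} covers these too, with a different $N$.
Let $K$ be such a field, with effective arithmetic.
Let $e$ bound its degree over a purely transcendental extension of its prime field $K_0$.
(Noether normalization yields such an $e$ from generators and relations.)

If $K$ is finite, then $\cS$ can be listed completely, and every automaton has a deterministic equivalent with state set $u\mu(\Sigma^*)$.
So let $K$ be infinite.
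Further properties of $K$ were used only in Lemma~\ref{l:cyclic} and, through Lemma~\ref{l:group}, in Step~1 of Lemma~\ref{l:loops}.

\subsection{The exponent}

A root of unity of degree at most $d^2$ over $K$ has degree at most $ed^2$ over $K_0$, since irreducible polynomials stay irreducible over purely transcendental extensions.
In characteristic zero, take $N=(2e^2d^4)!$; nothing else changes.
In characteristic $p>0$, take $N=p^d\prod_{i=1}^{ed^2}(p^i-1)$.
Again $\zeta^N=1$ for all the roots of unity in question.
Since $p^d\ge d$, all Jordan blocks of $A^N$ have size one, and the proof of Lemma~\ref{l:cyclic} applies.

\subsection{Groups in positive characteristic}

It remains to prove, in the notation of Lemma~\ref{l:loops}, that $TG$ is bounded.
Fact (c) is no longer available.
Following \cite{djk05,bs23}, we use two other classical results, both valid over any field.
The quotient of a linear algebraic group by a closed normal subgroup is a linear algebraic group \cite[II.6.8]{borel91}.
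A finitely generated torsion group of matrices is finite (Burnside--Schur, \cite[Theorem 2.3.5]{herstein94}).

Call a subset of $\End(U)$ \emph{bounded} if it consists of the restrictions of a bounded set of matrices that leave $U$ invariant.
This notion too is stable under subsets, closures, finite unions, and finite products.
It suffices to show that $G$ is bounded.
For $g\in\Gamma$, the sets $\{g\}$ and $K[g^N]$ are bounded, and $g^{-1}\in g^{N-1}K[g^N]$.
So every finite subset of $G$ is bounded.

\emph{The group $G$ is generated by a bounded set.}
Let
\[
D=\{\,g_A:A\in L_T\cap(Z\cup F)^{\le4}\,\}.
\]
Suppose $A=A_1\cdots A_n\in L_T$ with $A_i\in Z\cup F$ and $n\ge5$.
Put $P=A_1A_2$, $C=A_3$, and $Q=A_4\cdots A_n$.
By Lemma~\ref{l:test} there are $P',Q'\in F$ with $P'CQ\in L_T$ and $PCQ'\in L_T$.
Then $PC$ and $P'C$ induce isomorphisms $U\to\im C$, while $QT$ and $Q'T$ induce isomorphisms $\im C\to U$.
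Hence $P'CQ'\in L_T$ and
\[
g_A=g_{PCQ'}\;g_{P'CQ'}^{-1}\;g_{P'CQ}.
\]
The three subscripts are products of $4$, $3$, and $n-1$ elements of $Z\cup F$.
By induction on $n$, the bounded set $D$ generates $G$.

\emph{The group $G$ is bounded.}
Let $R\subseteq\End(U)$ have maximal dimension among the bounded subspaces that contain the identity.
It contains every such subspace $R'$, because $\overline{RR'}$ is another one and contains both $R$ and $R'$.
Therefore $R$ is an algebra, is normalized by $G$, and contains $g^N$ for all $g\in\Gamma$.
In particular, $G\cap R$ is a normal subgroup of $G$.

The image of $\Gamma$ in $G/(G\cap R)$ is a semigroup of elements of finite order.
It is thus a group, hence the whole quotient, and so the quotient is torsion.
Each component $V$ of $\overline D$ contains some $g\in D$, and then $g^{-1}V\subseteq R$.
So $D$ meets only finitely many cosets, and the quotient is finitely generated.
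Finally, the quotient embeds in the linear algebraic group $H/(H\cap\widetilde R)$, where $H$ is the Zariski closure of $G$ in $\GL_r(\Kalg)$ and $\widetilde R$ is the $\Kalg$-span of $R$.
By Burnside--Schur it is finite.
Thus $G\subseteq G_0R$ for a finite set $G_0\subseteq G$, and $G$ is bounded.

\end{document}
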